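\documentclass[a4paper, abstract]{scrartcl}
\usepackage[scale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\setkomafont{sectioning}{\normalcolor\bfseries}

\title{A Short Proof of Posterior Contraction for Stochastic Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
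\maketitle

\begin{abstract}
Altmeyer and Gaudlitz (2025) proved that the posterior for the reaction function of a stochastic heat equation, under a Gaussian wavelet prior, contracts at the minimax rate up to a logarithm as the spatial domain grows. We give a short proof that uses neither Malliavin calculus nor tests. Conditioning on all but one Gaussian coordinate bounds the marginal densities, Gaussian concentration controls the distribution function of the occupation measure, and the rate follows from the linear equation for the posterior mean. The proof removes the logarithm and lowers the required smoothness from $\beta\ge 3$ to $\beta>3/2$. With one more lemma it also gives their Bernstein--von Mises theorem.
\end{abstract}

\section{Introduction}

Fix $T>0$ and an open interval $\bar\Lambda$ of length one. On $\Lambda=\lambda\bar\Lambda$, $\lambda\ge1$, let $X$ solve the stochastic partial differential equation (SPDE)
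\begin{equation}\label{eq:SPDE}
\D X_t(y)=\Delta X_t(y)\,\D t+f_0(X_t(y))\,\D t+\D W_t(y),\qquad 0\le t\le T,\ y\in\Lambda,
\end{equation}
with Neumann boundary conditions and space-time white noise $\D W$. The reaction function $f_0$ is unknown, and one path of $X$ is observed.

In an equivalent small-diffusivity scaling, \citet{G23} estimates $f_0$ by kernel methods. The Bayesian theory is due to \citet{AG25}. Their main result, Theorem~2.4, states that for $f_0\in C^\beta$, $\beta\ge3$, the posterior from a truncated Gaussian wavelet prior contracts at the rate $\lambda^{-\beta/(2\beta+1)}\log\lambda$ as $\lambda\to\infty$. Their proof, the only one we know of, starts from the density bounds of \citet{G23}. It estimates the derivative of the density of $X_t(y)$ through iterated Malliavin derivatives, and inserts this into the Clark--Ocone formula to show that averages of $g(X_t(y))$ are sub-Gaussian at the scale $\lambda^{-1/2}\norm{g}_{L^1}$. A covering argument and sieve, entropy and small ball estimates then allow an application of the testing theory of \citet{GGV00} and \citet{MVZ06}.

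In this paper we prove the theorem from textbook facts about Gaussian measures and wavelets. The posterior is Gaussian, so it suffices to bound its precision matrix from below. The data enter this matrix only through the occupation measure of $X$, which is a measure on the real line. After an integration by parts, wavelets up to level $M$ cannot distinguish two such measures whose distribution functions differ by $o(2^{-M})$. This is a weak requirement, since $2^M\sim\lambda^{1/(2\beta+1)}$. Gaussian concentration for Lipschitz functions already gives the accuracy $\lambda^{-1/4}\log\lambda$, which is enough for $\beta>3/2$. It remains to bound the density of $X_t(y)$ from above and below. We do so by showing that $X_t(y)$ is an increasing bi-Lipschitz function of one standard normal variable when the rest of the noise is frozen.

Each of these ideas has precedents. \citet{PSZ13} derive contraction rates for a scalar diffusion directly from the posterior precision operator, using local times. Comparing empirical and $L^2$-norms on an approximation space is standard for least squares estimators, see \citet{CGR07} and, for SPDEs over long times, \citet{HT23}. Gaussian concentration for reaction-diffusion equations appears in \citet{WZ06} and \citet{KS19}, and Poincar\'e inequalities are applied to spatial averages by \citet{CKNP21}. The passage from Lipschitz observables to distribution functions is studied, with sharper rates, by \citet{BG10}, and the integration by parts is Koksma's inequality \citep[Chapter~2]{KN74}. Conditioning on lines is the stratification method of \citet{DLS98}, and using only the noise just before time $t$ is familiar from \citet{FP10}. The density bounds themselves are known: \citet{NQ09} and \citet{G23} obtain such bounds from the formula of \citet{NV09}. Our contribution is to show that these elementary tools suffice for the theorem.

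Section~\ref{sec:main} describes the model and states the results. The complete proof of posterior contraction consists of Sections~\ref{sec:prob} and~\ref{subsec:proofContraction}. Section~\ref{subsec:proofBvM} and Appendix~\ref{sec:appendix} concern only the Bernstein--von Mises theorem.

\section{Main results}\label{sec:main}

\subsection{Basic notation}

Fix a compact interval $\Xi=[a,b]$, $a<b$. Functions on $\Xi$ are extended by zero to $\R$. Unless another domain is indicated, $\norm{\cdot}_{L^2}$, $\iprod{\cdot}{\cdot}$ and $\norm{\cdot}_{C^1}$ refer to $\Xi$. We write $\Lip(g)$ for the Lipschitz constant of $g$, $\abs{B}$ for Lebesgue measure and $m(g)=\int g\,\D m$ for a measure $m$. The constants $c,C>0$ and those implied by $\lesssim$, $\gtrsim$ and $\sim$ may depend on the fixed ingredients of the model and the prior. They do not depend on $\lambda$, the cut-off $M$, or points in time and space. The symbols $\Prob$ and $\E$ refer to the true reaction function $f_0$.

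\subsection{SPDE and likelihood}

\begin{assumption}\label{ass}
The function $f_0\colon\R\to\R$ is Lipschitz and vanishes outside $\Xi$. The initial value is $X_0(y)=\chi(y/\lambda)$ for a Lipschitz function $\chi\colon\bar\Lambda\to\R$.
\end{assumption}

This is weaker than Assumption~2.1 of \citet{AG25}, where $f_0\in C^3(\R)$ and $\chi\in H^{\tilde s}(\bar\Lambda)$ with $\tilde s>3/2$. Put $L_0=1+\Lip(f_0)$.

We need the equation on both $O=\Lambda$ and $O=\R$. Let $\varphi_t(z)=(4\pi t)^{-1/2}e^{-z^2/(4t)}$. The heat kernel on $\R$ is $G_t(y,\eta)=\varphi_t(y-\eta)$, and on $\Lambda=(l,l+\lambda)$ it is
\begin{equation}\label{eq:images}
G_t(y,\eta)=\sum_{n\in\mathbb Z}\big(\varphi_t(y-\eta+2n\lambda)+\varphi_t(y+\eta-2l+2n\lambda)\big).
\end{equation}
The associated operators $G_t$ form a symmetric Markov semigroup, so they are contractions on $L^2(O)$ and $L^\infty(O)$. Since $\varphi_t$ is unimodal, its sum over a lattice of spacing $2\lambda$ is at most $\varphi_t(0)+1/(2\lambda)$. On either domain we thus have, with $\kappa=2+\sqrt{8\pi T}$,
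\begin{equation}\label{eq:kernel}
G_t(y,y)\ge(4\pi t)^{-1/2},\qquad G_t(y,\eta)\le\kappa(4\pi t)^{-1/2},\qquad 0<t\le 2T.
\end{equation}

The stochastic convolution $U_t=\int_0^tG_{t-s}\,\D W_s$ is a continuous centred Gaussian field \citep{W86}, and $\E[U_t(y)^2]=\int_0^tG_{2s}(y,y)\,\D s\lesssim1$. Fix an initial value $x_0$ bounded by $\norm{\chi}_\infty$. For measurable $u\colon[0,T]\times O\to\R$, Picard iteration for $x-u$ in the supremum norm gives a unique solution $x=\Gamma(u)$ of
\begin{equation}\label{eq:mild}
x_t=G_tx_0+u_t+\int_0^tG_{t-s}f_0(x_s)\,\D s.
\end{equation}
Its values up to time $t$ depend only on those of $u$ up to time $t$, and
\begin{equation}\label{eq:bounded}
\abs{\Gamma(u)-u}\le\norm{\chi}_\infty+T\norm{f_0}_\infty .
\end{equation}
The mild solution of \eqref{eq:SPDE} is $X=\Gamma(U)$ with $O=\Lambda$ and $x_0=X_0$. We define its occupation measure, which has mass $T$, and the mean of this measure by
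\[
\nu_\lambda(g)=\frac1\lambda\int_0^T\!\int_\Lambda g(X_t(y))\,\D y\,\D t,\qquad \bar\nu_\lambda(g)=\E[\nu_\lambda(g)].
\]
Girsanov's theorem \citep[Theorem~10.18]{DZ14} gives the log-likelihood $\ell_\lambda(f)=\int_0^T\iprod{f(X_t)}{\D X_t-\Delta X_t\,\D t}_{L^2(\Lambda)}-\frac\lambda2\nu_\lambda(f^2)$. Under $\Prob$ it reads
\begin{equation}\label{eq:likelihood}
\ell_\lambda(f)=\mathcal M(f)+\lambda\nu_\lambda(f_0f)-\frac\lambda2\nu_\lambda(f^2),\qquad
\mathcal M(f)=\int_0^T\iprod{f(X_t)}{\D W_t}_{L^2(\Lambda)}.
\end{equation}

\subsection{The prior and the posterior}

As in \citet{AG25}, let $(\psi_\mu)$ be an orthonormal basis of $L^2(\Xi)$ of sufficiently regular boundary-corrected Daubechies wavelets. There are $O(2^j)$ of them at level $\abs\mu=j$. Let $V_M$ be the span of those with $\abs\mu\le M$, and $P_M$ the orthogonal projection onto $V_M$. For $s\in\R$ the Sobolev space $H^s$ has the norm $\norm{g}_{H^s}^2=\sum_\mu2^{2s\abs\mu}\iprod{g}{\psi_\mu}^2$. We use the standard inverse and approximation estimates on $\Xi$ (\citealp[Chapter~3]{C03}; \citealp[Section~4.3]{GN16}): for $i\in\{0,1\}$, $v\in V_M$ and $f_0\in C^\beta(\R)$ supported in $\Xi$, $\beta>1$,
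\begin{align}
\norm{v'}_{L^2}&\lesssim2^M\norm v_{L^2}, & \norm{v^{(i)}}_\infty&\lesssim2^{M(i+1/2)}\norm v_{L^2},\label{eq:inverse}\\
\sum_{\abs\mu=j}\iprod{f_0}{\psi_\mu}^2&\lesssim2^{-2j\beta}, & \norm{(f_0-P_Mf_0)^{(i)}}_\infty&\lesssim2^{-M(\beta-i)}.\label{eq:approx}
\end{align}

For $\beta_0\ge0$ the prior $\Pi_\lambda$ is the law of $\sum_{\abs\mu\le M}2^{-\beta_0\abs\mu}\zeta_\mu\psi_\mu$ with independent standard normal $\zeta_\mu$. The posterior is $\D\Pi_\lambda(f\mid X)\propto e^{\ell_\lambda(f)}\,\D\Pi_\lambda(f)$. Completing the square in \eqref{eq:likelihood} shows that it is a Gaussian measure on $V_M$, whose precision form $A$ and mean $\hat f$ satisfy
\begin{equation}\label{eq:posterior}
A(u,v)=\lambda\nu_\lambda(uv)+\iprod uv_{H^{\beta_0}},\qquad A(\hat f,v)=\mathcal M(v)+\lambda\nu_\lambda(f_0v),\qquad u,v\in V_M.
\end{equation}
Here $\mathcal M(v)$ means $\sum_{\abs\mu\le M}\iprod v{\psi_\mu}\mathcal M(\psi_\mu)$, so $v$ may depend on the data.

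\subsection{Limit process and occupation measures}

For $\bar y\in\bar\Lambda$ let $Z^{\bar y}=\Gamma(U)$ be the solution on $O=\R$ with the constant initial value $\chi(\bar y)$. Define
\[
\nu_\infty(g)=\int_0^T\!\int_{\bar\Lambda}\E[g(Z^{\bar y}_t(0))]\,\D\bar y\,\D t,\qquad \norm g_0^2=\nu_\infty(g^2).
\]
The next proposition contains all that the contraction theorem requires from the SPDE.

\begin{proposition}\label{prop:occupation}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}[(a)]
\item The measures $\bar\nu_\lambda$, $\lambda\ge1$, and $\nu_\infty$ have Lebesgue densities that are at most $C$ on $\R$ and at least $c$ on $\Xi$.
\item Let $h_\lambda=\lambda^{-1/4}\log\lambda$. There are events $\Omega_\lambda$ with $\Prob(\Omega_\lambda)\to1$ as $\lambda\to\infty$, on which
\[
\abs{\nu_\lambda(v^2)-\bar\nu_\lambda(v^2)}\lesssim2^Mh_\lambda\norm v_{L^2}^2\qquad\text{for all $M$ and all $v\in V_M$.}
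\]
\end{enumerate}
\end{proposition}
\begin{proof}
See Section~\ref{sec:prob}.
\end{proof}

\subsection{Posterior contraction}\label{subsec:contraction}

\begin{theorem}[Posterior contraction]\label{thm:contraction}
Let Assumption~\ref{ass} hold with $f_0\in C^\beta(\R)$, $\beta>3/2$. Let $0\le\beta_0\le\beta+1/2$ and $2^M\sim\lambda^{1/(2\beta+1)}$, and put $\varepsilon_\lambda=\lambda^{-\beta/(2\beta+1)}$. Then, for every $K_\lambda\to\infty$ and every $L>\norm{f_0}_{C^1}$, as $\lambda\to\infty$,
\begin{enumerate}[(a)]
\item $\Pi_\lambda(\norm{f-f_0}_{L^2}\ge K_\lambda\varepsilon_\lambda\mid X)\xrightarrow{\Prob}0$;
\item $\Pi_\lambda(\norm f_{C^1}\ge L\mid X)\xrightarrow{\Prob}0$ and $\Pi_\lambda(\norm{f-f_0}_0\ge K_\lambda\varepsilon_\lambda\mid X)\xrightarrow{\Prob}0$.
\end{enumerate}
Moreover, $\norm{\hat f-f_0}_{L^2}+\norm{\hat f-f_0}_0=O_{\Prob}(\varepsilon_\lambda)$.
\end{theorem}
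\begin{proof}
See Section~\ref{subsec:proofContraction}.
\end{proof}

This contains Theorem~2.4 and Corollary~2.5 of \citet{AG25}. There the rate is $\varepsilon_\lambda\log\lambda$, the hypotheses are $\beta\ge3$ and $0\le\beta_0<\beta$, and part (b) is stated for $3/2<\beta_0\le\beta$ and large $L$. They regard the $\psi_\mu$ as smooth functions on $\R$ supported in $\Xi$, in which case their $C^1(\R)$-norm is equivalent to $\norm\cdot_{C^1}$. Our proof needs smoothness of the wavelets only on $\Xi$. The rate $\varepsilon_\lambda$ matches the minimax lower bound in their Proposition~2.6.

\subsection{The Bernstein--von Mises theorem}\label{subsec:BvM}

Let $p_{f_0}$ be the density of $\nu_\infty$, and let $\mathbb W$ be the centred Gaussian process on $L^2(\Xi)$ with covariance $\int_\Xi\gamma\bar\gamma/p_{f_0}$. For $\rho>1/2$ we identify it with the random element $\sum_\mu\mathbb W(\psi_\mu)\psi_\mu$ of $H^{-\rho}$. We write $d_{\mathrm{TV}}$ for the total variation distance and $d_{\mathrm{BL}}$ for the bounded Lipschitz distance between laws on $H^{-\rho}$.

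\begin{theorem}[Bernstein--von Mises]\label{thm:BvM}
Let Assumption~\ref{ass} hold, $\beta_0>3/2$ and $2^M\sim\lambda^{1/(2\beta_0+1)}$. Put $Y=\sqrt\lambda(f-\hat f)$, where $f$ is drawn from the posterior. Then, as $\lambda\to\infty$,
\begin{enumerate}[(a)]
\item $d_{\mathrm{TV}}\big(\mathcal L(\iprod Y\gamma\mid X),\mathcal L(\mathbb W(\gamma))\big)\xrightarrow{\Prob}0$ for every $\gamma\in L^2(\Xi)$;
\item $d_{\mathrm{BL}}\big(\mathcal L(Y\mid X),\mathcal L(\mathbb W)\big)\xrightarrow{\Prob}0$ for every $\rho>1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{subsec:proofBvM}.
\end{proof}

Theorem~2.9 of \citet{AG25} is the case $\rho>3/2$, $\gamma\in H^\rho$ and $f_0\in C^\beta(\R)$ with $\beta\ge3$, $\beta>\beta_0$.

\subsection{Discussion}

The threshold $\beta>3/2$ in Theorem~\ref{thm:contraction} is used twice. It gives $2^Mh_\lambda\to0$ in Proposition~\ref{prop:occupation}, and it gives $2^{3M/2}\varepsilon_\lambda\to0$ in the passage from $L^2$ to $C^1$.

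We do not reprove the concentration inequality in terms of $\norm g_{L^1}$ from Theorem~2.3 of \citet{AG25}. For localised $g$ it is much sharper than Lemma~\ref{lem:concentration} below, but neither theorem above needs it. Their minimax lower bound and their central limit theorem for $\hat f$ are also not treated here.

\section{Gaussian tools and the proof of Proposition~\ref{prop:occupation}}\label{sec:prob}

\subsubsection*{Step 1: Density bounds from one Gaussian coordinate}

\begin{lemma}\label{lem:density}
Let $S$ be either $X_t(y)$, $y\in\Lambda$, or $Z^{\bar y}_t(y)$, $y\in\R$, where $0<t\le T$. Then $\Prob(S\in B)\lesssim t^{-1/4}\abs B$ for all Borel sets $B\subset\R$. If $t\ge T/2$ and $B\subset\Xi$, then $\Prob(S\in B)\gtrsim\abs B$.
\end{lemma}

\begin{proof}
In both cases $S=\Gamma(U)_t(y)$. Let $\delta=\min\{t,1/((2\kappa+1)L_0)\}$ and
\[
\sigma^2=\int_0^\delta G_{2r}(y,y)\,\D r,\qquad
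\xi=\frac1\sigma\int_{t-\delta}^t\iprod{G_{t-r}(y,\cdot)}{\D W_r}_{L^2(O)}.
\]
Then $\xi$ is standard normal, and $\sqrt{\delta/(2\pi)}\le\sigma^2\le\kappa\sqrt{\delta/(2\pi)}$ by \eqref{eq:kernel}. In particular, $\sigma\sim t^{1/4}$. Decompose $U=R+\xi k$ with $k_s(\eta)=\E[U_s(\eta)\xi]$. The field $R$ and the variable $\xi$ are jointly Gaussian and uncorrelated, hence independent. We have $k_t(y)=\sigma$ and $k_s=0$ for $s\le t-\delta$. For $t-\delta\le s\le t$, the bound \eqref{eq:kernel} and $s+t-2r\ge2(s-r)$ give
\[
0\le k_s(\eta)=\frac1\sigma\int_{t-\delta}^sG_{s+t-2r}(\eta,y)\,\D r\le\frac\kappa\sigma\sqrt{\frac{\delta}{2\pi}}\le\kappa\sigma .
\]

Fix $R$ and put $\Phi(\theta)=\Gamma(R+\theta k)_t(y)$, so that $S=\Phi(\xi)$. For $\theta\ne\theta'$ consider
\[
Q=\frac{\Gamma(R+\theta k)-\Gamma(R+\theta'k)}{\theta-\theta'}\qquad\text{on }[0,t]\times O.
\]
This function is bounded by \eqref{eq:bounded} and vanishes up to time $t-\delta$. Hence \eqref{eq:mild} yields
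\[
\norm{Q-k}_\infty\le L_0\delta\norm Q_\infty\le\frac{\norm{Q-k}_\infty+\kappa\sigma}{2\kappa+1},
\]
that is, $\norm{Q-k}_\infty\le\sigma/2$. Evaluating at $(t,y)$, we see that all difference quotients of $\Phi$ lie in $[\sigma/2,3\sigma/2]$. So $\Phi$ is a bi-Lipschitz bijection of $\R$, and
\[
\Prob(S\in B\mid R)=\int_{\Phi^{-1}(B)}\frac{e^{-\theta^2/2}}{\sqrt{2\pi}}\,\D\theta,\qquad
\frac{2\abs B}{3\sigma}\le\abs{\Phi^{-1}(B)}\le\frac{2\abs B}\sigma .
\]
This proves the upper bound.

For the lower bound, note that $\E[R_t(y)^2]\le\E[U_t(y)^2]\lesssim1$. By \eqref{eq:bounded} and Chebyshev's inequality, $\abs{\Phi(0)}\le C$ with probability at least $1/2$. On this event $\abs{\Phi^{-1}(x)}\le2(\abs x+C)/\sigma$. If $t\ge T/2$, then $\sigma\sim1$, so $\Phi^{-1}(\Xi)$ lies in a fixed compact interval. The normal density is bounded below there, which gives the claim.
\end{proof}

\subsubsection*{Step 2: Concentration for Lipschitz functions}

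We use Gaussian concentration in the following form. Let $U$ be a centred Gaussian element of a separable Hilbert space $\mathcal H$ with $\E[\iprod U\phi_{\mathcal H}^2]\le s^2\norm\phi_{\mathcal H}^2$ for all $\phi\in\mathcal H$, and let $F\colon\mathcal H\to\R$ be Lipschitz. Then
\begin{equation}\label{eq:Gauss}
\Prob\big(\abs{F(U)-\E[F(U)]}>x\big)\le2\exp\Big(-\frac{x^2}{2s^2\Lip(F)^2}\Big),\qquad x>0.
\end{equation}
In finite dimensions this is Theorem~5.6 of \citet{BLM13}. The general case follows by passing to the limit along the Karhunen--Lo\`eve expansion of $U$.

\begin{lemma}\label{lem:concentration}
For every Lipschitz function $g\colon\R\to\R$ and $x>0$,
\[
\Prob\big(\abs{\nu_\lambda(g)-\bar\nu_\lambda(g)}>x\big)\le2\exp\big(-c\lambda x^2/\Lip(g)^2\big).
\]
\end{lemma}

\begin{proof}
Take $\mathcal H=L^2([0,T]\times\Lambda)$. Since $G_t$ is a contraction on $L^2(\Lambda)$,
\[
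\E[\iprod U\phi_{\mathcal H}^2]=\int_0^T\Big\lVert\int_s^TG_{t-s}\phi_t\,\D t\Big\rVert_{L^2(\Lambda)}^2\D s\le T^2\norm\phi_{\mathcal H}^2 .
\]
For the same reason, $x=\Gamma(u)$ and $\tilde x=\Gamma(\tilde u)$ satisfy
\[
\norm{x_t-\tilde x_t}_{L^2(\Lambda)}\le\norm{u_t-\tilde u_t}_{L^2(\Lambda)}+L_0\int_0^t\norm{x_s-\tilde x_s}_{L^2(\Lambda)}\,\D s .
\]
By Gronwall's inequality, $\Gamma\colon\mathcal H\to\mathcal H$ is Lipschitz with constant $1+L_0Te^{L_0T}$. By the Cauchy--Schwarz inequality, $F(u)=\lambda^{-1}\int_0^T\!\int_\Lambda g(\Gamma(u)_t(y))\,\D y\,\D t$ therefore satisfies $\Lip(F)\lesssim\lambda^{-1/2}\Lip(g)$. Apply \eqref{eq:Gauss} to $F(U)=\nu_\lambda(g)$.
\end{proof}

\subsubsection*{Step 3: Integration by parts and conclusion}

For $h>0$ let $g_z$ be the continuous ramp that equals $1$ on $(-\infty,z]$, equals $0$ on $[z+h,\infty)$ and is affine in between. Put $\mathcal Z_h=h\mathbb Z\cap[a-2h,b+2h]$. The next lemma is deterministic.

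\begin{lemma}\label{lem:ramps}
Let $m$ and $\bar m$ be finite measures on $\R$, where $\bar m$ has a density bounded by $C$. If $\abs{m(g_z)-\bar m(g_z)}\le h$ for all $z\in\mathcal Z_h$, then
\[
\abs{m(v^2)-\bar m(v^2)}\lesssim2^Mh\norm v_{L^2}^2\qquad\text{for all $M$ and all $v\in V_M$.}
\]
\end{lemma}

\begin{proof}
For $x\in\Xi$ choose $z\in h\mathbb Z$ with $z\le x<z+h$. The indicators of $(-\infty,x)$ and $(-\infty,x]$ lie between $g_{z-h}$ and $g_{z+h}$, and $\bar m(g_{z+h}-g_{z-h})\le2Ch$. So $m$ and $\bar m$ differ by at most $(2C+1)h$ on these half-lines. Consequently, $D(x)=(m-\bar m)([a,x])$ satisfies $\abs D\lesssim h$ on $\Xi$. Writing $v(x)^2=v(b)^2-\int_x^b2vv'$ and using Fubini's theorem, we obtain
\[
\abs{(m-\bar m)(v^2)}=\Big\lvert v(b)^2D(b)-\int_a^b2v(x)v'(x)D(x)\,\D x\Big\rvert\lesssim h\big(\norm v_\infty^2+\norm v_{L^2}\norm{v'}_{L^2}\big).
\]
The claim follows from \eqref{eq:inverse}.
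\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:occupation}]
Part (a) follows by integrating the bounds of Lemma~\ref{lem:density} over time and averaging over space. For (b) take $h=h_\lambda$, and let $\Omega_\lambda$ be the event that $\abs{\nu_\lambda(g_z)-\bar\nu_\lambda(g_z)}\le h$ for all $z\in\mathcal Z_h$. Since $\Lip(g_z)=1/h$, Lemma~\ref{lem:concentration} and a union bound give, for large $\lambda$,
\[
\Prob(\Omega_\lambda^c)\lesssim h^{-1}e^{-c\lambda h^4}\le\lambda^{1/4}e^{-c(\log\lambda)^4}\to0 .
\]
On $\Omega_\lambda$ apply Lemma~\ref{lem:ramps} with $m=\nu_\lambda$ and $\bar m=\bar\nu_\lambda$.
\end{proof}

\section{Proofs for Sections~\ref{subsec:contraction} and~\ref{subsec:BvM}}

\subsection{Posterior contraction}\label{subsec:proofContraction}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
We have $2^M/\lambda\sim2^{-2M\beta}\sim\varepsilon_\lambda^2$, and $2^Mh_\lambda\to0$ because $\beta>3/2$. For large $\lambda$, Proposition~\ref{prop:occupation} thus shows that on $\Omega_\lambda$
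\begin{equation}\label{eq:coercive}
A(v,v)\ge\lambda\nu_\lambda(v^2)\ge c\lambda\norm v_{L^2}^2,\qquad v\in V_M.
\end{equation}

\textbf{Step 1 (Posterior spread).} On $\Omega_\lambda$ all eigenvalues of the posterior covariance are at most $1/(c\lambda)$. Therefore
\[
\int\norm{f-\hat f}_{L^2}^2\,\D\Pi_\lambda(f\mid X)\le\frac{\dim V_M}{c\lambda}\lesssim\varepsilon_\lambda^2 .
\]

\textbf{Step 2 (Posterior mean).} Put $v=\hat f-P_Mf_0$, $r=f_0-P_Mf_0$ and $N=(\sum_{\abs\mu\le M}\mathcal M(\psi_\mu)^2)^{1/2}$. By \eqref{eq:posterior}, the Cauchy--Schwarz inequality in each term and \eqref{eq:coercive}, we have on $\Omega_\lambda$
\begin{align*}
A(v,v)&=\mathcal M(v)+\lambda\nu_\lambda(rv)-\iprod{P_Mf_0}v_{H^{\beta_0}}\\
&\le\Big(\frac N{\sqrt{c\lambda}}+\sqrt{\lambda T}\,\norm r_\infty+\norm{P_Mf_0}_{H^{\beta_0}}\Big)A(v,v)^{1/2}.
\end{align*}
Using \eqref{eq:coercive} once more gives
\[
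\norm v_{L^2}^2\lesssim\lambda^{-2}N^2+\norm r_\infty^2+\lambda^{-1}\norm{P_Mf_0}_{H^{\beta_0}}^2 .
\]
By It\^o's isometry and Proposition~\ref{prop:occupation}(a), $\E[N^2]=\lambda\sum_{\abs\mu\le M}\bar\nu_\lambda(\psi_\mu^2)\lesssim\lambda2^M$. By \eqref{eq:approx} and $\beta_0\le\beta+1/2$,
\[
\norm r_\infty\lesssim\varepsilon_\lambda,\qquad\norm{P_Mf_0}_{H^{\beta_0}}^2\lesssim\sum_{j\le M}2^{2j(\beta_0-\beta)}\lesssim2^M .
\]
Hence $\E[\mathbf 1_{\Omega_\lambda}\norm{\hat f-P_Mf_0}_{L^2}^2]\lesssim\varepsilon_\lambda^2$. In particular, $\norm{\hat f-f_0}_{L^2}=O_{\Prob}(\varepsilon_\lambda)$.

\textbf{Step 3 (Conclusion).} The first two steps give
\begin{equation}\label{eq:moment}
\E\Big[\mathbf 1_{\Omega_\lambda}\int\norm{f-P_Mf_0}_{L^2}^2\,\D\Pi_\lambda(f\mid X)\Big]\lesssim\varepsilon_\lambda^2 .
\end{equation}
Since $\norm r_{L^2}\lesssim\varepsilon_\lambda$, Markov's inequality yields
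\[
\E\big[\Pi_\lambda(\norm{f-f_0}_{L^2}\ge K_\lambda\varepsilon_\lambda\mid X)\big]\le\Prob(\Omega_\lambda^c)+CK_\lambda^{-2}\to0,
\]
which proves (a). The statements for $\norm\cdot_0$ follow because $\norm g_0\lesssim\norm g_{L^2}$ for $g\in L^2(\Xi)$, by Proposition~\ref{prop:occupation}(a). Finally, \eqref{eq:inverse} and \eqref{eq:approx} imply
\[
\norm{f-f_0}_{C^1}\lesssim2^{3M/2}\norm{f-P_Mf_0}_{L^2}+2^{-M(\beta-1)},\qquad f\in V_M .
\]
As $2^{3M/2}\varepsilon_\lambda\to0$, the bound \eqref{eq:moment} and Markov's inequality show that the posterior probability of $\norm{f-f_0}_{C^1}\ge L-\norm{f_0}_{C^1}$ tends to zero in probability. This completes the proof of (b).
\end{proof}

\subsection{The Bernstein--von Mises theorem}\label{subsec:proofBvM}

Given the data, $Y$ is centred Gaussian, so only its covariance has to be identified. The passage from (a) to (b) is the projection argument of \citet{CN13}.

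\begin{proof}[Proof of Theorem~\ref{thm:BvM}]
Let $h=h_\lambda$. By Lemma~\ref{lem:limit} (below), $\abs{\bar\nu_\lambda(g_z)-\nu_\infty(g_z)}\le C/(\lambda h)\le h$ for large $\lambda$. So Lemma~\ref{lem:ramps} applies to $m=\bar\nu_\lambda$ and $\bar m=\nu_\infty$. Together with Proposition~\ref{prop:occupation} and $\beta_0>3/2$, this gives on $\Omega_\lambda$, uniformly in $v\in V_M$,
\[
\big\lvert\lambda^{-1}A(v,v)-\norm v_0^2\big\rvert\lesssim\big(2^Mh_\lambda+\lambda^{-1}2^{2M\beta_0}\big)\norm v_{L^2}^2=o(1)\norm v_0^2 .
\]
Here and below all limits are uniform on $\Omega_\lambda$. For $\gamma\in L^2(\Xi)$ it follows that
\begin{equation}\label{eq:variance}
\operatorname{Var}(\iprod Y\gamma\mid X)=\sup_{0\ne v\in V_M}\frac{\lambda\iprod\gamma v^2}{A(v,v)}=(1+o(1))\sup_{0\ne v\in V_M}\frac{\iprod\gamma v^2}{\norm v_0^2}.
\end{equation}
The last supremum is the squared norm of the projection of $\gamma/p_{f_0}$ onto $V_M$ in the Hilbert space $(L^2(\Xi),\norm\cdot_0)$. Since $\bigcup_MV_M$ is dense in this space, it increases to $\norm{\gamma/p_{f_0}}_0^2=\operatorname{Var}(\mathbb W(\gamma))$. Centred normal laws converge in total variation when their variances have a positive limit. This proves (a), the case $\gamma=0$ being trivial.

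For (b) fix $J\in\mathbb N$. By polarisation, the posterior covariance matrix of $P_JY$ converges to the covariance matrix of $P_J\mathbb W$, so the $d_{\mathrm{BL}}$-distance between their laws tends to zero. By \eqref{eq:variance} and $p_{f_0}\ge c$, all wavelet coefficients of $Y$ and $\mathbb W$ have variance at most $C$. Hence
\[
\E\big[\norm{Y-P_JY}_{H^{-\rho}}^2\mid X\big]+\E\big[\norm{\mathbb W-P_J\mathbb W}_{H^{-\rho}}^2\big]\lesssim\sum_{j>J}2^{j(1-2\rho)}\lesssim2^{-J(2\rho-1)}.
\]
On $\Omega_\lambda$ the distance in (b) is therefore at most $o(1)+C2^{-J(\rho-1/2)}$. Let $\lambda\to\infty$ and then $J\to\infty$.
\end{proof}

\appendix

\section{Comparison with the solution on the line}\label{sec:appendix}

The following estimate, which corresponds to Theorem~2.3(b) of \citet{AG25}, identifies the covariance in Theorem~\ref{thm:BvM}. Like them, we couple the noises and compare the heat kernels. We close the Gronwall argument in a weighted supremum norm, a common device in localisation estimates; see, for instance, Lemma~4.1 of \citet{LM26}.

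\begin{lemma}\label{lem:limit}
Under Assumption~\ref{ass}, $\abs{\bar\nu_\lambda(g)-\nu_\infty(g)}\lesssim\lambda^{-1}\Lip(g)$ for every Lipschitz function $g\colon\R\to\R$.
\end{lemma}

\begin{proof}
Fix $y=\lambda\bar y\in\Lambda$. Drive $Z=Z^{\bar y}$ by a white noise on $\R$ and $X$ by its restriction to $\Lambda$, and call the stochastic convolutions $U^\R$ and $U^\Lambda$. Let $\tau$ fold $\R$ onto the closure of $\Lambda$ by repeated reflection at the endpoints. It is $1$-Lipschitz and fixes $\Lambda$ pointwise. By \eqref{eq:images}, the Neumann semigroup satisfies $(G_tu)\circ\tau=\varphi_t*(u\circ\tau)$. The bounded function $e_t(\eta)=\E\abs{X_t(\tau(\eta))-Z_t(\eta)}$ thus obeys
\begin{equation}\label{eq:comparison}
e_t\le\varphi_t*\abs{X_0\circ\tau-\chi(\bar y)}+\E\abs{U^\Lambda_t\circ\tau-U^\R_t}+L_0\int_0^t\varphi_{t-s}*e_s\,\D s .
\end{equation}
Put $d(\eta)=\operatorname{dist}(\eta,\R\setminus\Lambda)$ and $w(\eta)=\lambda^{-1}(1+\abs{\eta-y})+e^{-d(\eta)}$. Since $w(\eta+z)\le e^{\abs z}w(\eta)$, we have $\varphi_s*w\lesssim w$ for $s\le T$.

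The first term in \eqref{eq:comparison} is $\lesssim w$, because $\abs{X_0(\tau(\eta))-\chi(\bar y)}\le\Lip(\chi)\abs{\eta-y}/\lambda$. The second term is bounded, hence $\lesssim w$ outside $\Lambda$, where $w\ge1$. For $\eta\in\Lambda$ let $q_s=G_s(\eta,\cdot)\mathbf 1_\Lambda-\varphi_s(\eta-\cdot)$. This is a difference of probability densities, and it is nonnegative on $\Lambda$ by \eqref{eq:images}. Together with \eqref{eq:kernel} this gives
\[
\norm{q_s}_{L^1(\R)}=2\int_{\R\setminus\Lambda}\varphi_s(\eta-z)\,\D z\lesssim e^{-2d(\eta)},\qquad\norm{q_s}_\infty\lesssim s^{-1/2}.
\]
Hence $\E\abs{U_t^\Lambda(\eta)-U_t^\R(\eta)}^2=\int_0^t\norm{q_s}_{L^2(\R)}^2\,\D s\lesssim e^{-2d(\eta)}$, and the second term is $\lesssim w$ everywhere.

The quantity $n(t)=\sup_{s\le t}\norm{e_s/w}_\infty$ is finite because $w\ge1/\lambda$, and \eqref{eq:comparison} gives $n(t)\lesssim1+\int_0^tn(s)\,\D s$. By Gronwall's inequality $n(T)\lesssim1$. At $\eta=y$ this reads
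\[
\E\abs{X_t(y)-Z_t^{y/\lambda}(y)}\lesssim\lambda^{-1}+e^{-d(y)}.
\]
By translation invariance of the noise and uniqueness in \eqref{eq:mild}, $Z_t^{\bar y}(y)$ has the law of $Z_t^{\bar y}(0)$. Therefore
\[
\abs{\bar\nu_\lambda(g)-\nu_\infty(g)}\lesssim\frac{\Lip(g)}\lambda\int_\Lambda\big(\lambda^{-1}+e^{-d(y)}\big)\,\D y\le\frac{3\Lip(g)}\lambda .\qedhere
\]
\end{proof}

\end{document}
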